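\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\On}{\mathrm{On}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\title{Overlapping supercompact extenders with elementary objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Jirattikansakul's theorem on blowing up the power of a singular cardinal of any cofinality with overlapping supercompact extenders, while collapsing a prescribed interval of cardinals above it.
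The objects of our forcing are small partial elementary maps, and a condition is reflected by applying such a map to it.
The Prikry property, the strong Prikry property and the covering property behind the cardinal arithmetic all come from one lemma, with no induction on the length of the sequence of extenders.
\end{abstract}

\maketitle

\section{introduction}

The {\em Singular Cardinal Hypothesis} (SCH) holds at a singular strong limit cardinal $\kappa$ if $2^\kappa=\kappa^+$.
Gitik \cite{gitik} used overlapping extenders to violate SCH at a cardinal which is already singular in the ground model, with no restriction on its cofinality.
His forcing was later combined with collapses \cite{jircollapse} and applied to stationary reflection \cite{bhu,bs}.
Jirattikansakul \cite{jir} gave a version for extenders which witness that the cardinals $\kappa_\alpha$, $\alpha<\eta$, are $\lambda$-supercompact, where $\lambda>\kappa=\sup_\alpha\kappa_\alpha$.
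His main theorem \cite[Theorem 12.1]{jir} provides a $\lambda^{++}$-c.c.\ Prikry-type forcing which preserves $\kappa$, collapses the cardinals in $(\kappa,\lambda^+)$, and makes $2^\kappa$ at least as large as the lengths of the extenders.
It also determines all the collapsed cardinals, the exact value of $2^\kappa$, and the powers of the limit points of the sequence $\langle\kappa_\alpha:\alpha<\eta\rangle$.

In this paper we prove that theorem (Theorem \ref{main}) with a simpler variant of the forcing.
To our knowledge, the only earlier proof is the one in \cite{jir}.
There an object is a function on ordinals.
Extending a condition by an object conjugates the lower coordinates by it, and one has to check, component by component, that the result is again a condition.
The Prikry property is obtained by induction on $\eta$, which is written out for the lengths $1$, $2$ and $\omega$.
We make three changes.
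First, an object $\tau$ is a partial elementary map whose domain has the whole lower part $r$ of the condition as an element.
The reflected lower part is just $\tau(r)$, and its properties follow from elementarity.
Second, all the measure-one sets at a coordinate are subsets of one space.
They are ordered by inclusion, and they are independent of the domains of the Cohen parts.
Third, we never appeal to the Prikry property of a shorter forcing.
We only lift direct extensions through one object (Lemma \ref{integrate}), and repeat this finitely many times.

The design of the forcing is due to Gitik \cite{gitik} and Jirattikansakul \cite{jir}, and goes back to Gitik and Magidor \cite{gm}.
The seeds $(j\res d)^{-1}$, the overwriting of Cohen functions by objects, and the idea of making a Cohen function generic for all objects at once are Merimovich's; see \cite{mer1,mer2}.
Lemma \ref{integrate} combines this idea with the lifting of lower parts used in \cite{jir}, and the compositions in Section \ref{cardinals} are those which define the scales in \cite{jir}.
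Sorting extensions by finite sets of coordinates is familiar from Magidor forcing \cite{magidor}.
Our objects are in the spirit of Magidor's characterization of supercompactness \cite{magidorsc}, and our towers are a variant of the usual towers of normal measures; see \cite{coxviale}.
No result of these papers is used in the proof.

We fix some notation.
We assume GCH throughout, and $q\leq p$ means that $q$ is stronger.
Successors and cardinalities are computed in $V$ unless we say otherwise.
For a sequence $p$, we write $p\res\xi$ for the part below $\xi$ and $p\setminus\xi$ for the rest, reindexed from $0$ when necessary.
For a function $f$, $f\res d$ means $f\res(d\cap\dom f)$, and compositions of functions may be partial.
We let $\bar\kappa_\alpha=\sup_{\beta<\alpha}\kappa_\beta$.
The paper is arranged as follows.

\begin{itemize}
\item In Section \ref{towers} we state the hypothesis and turn the extenders into towers.
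\item In Section \ref{forcing} we define the forcing, for all lengths at once.
\item In Section \ref{prikry} we prove the Prikry property and its strengthenings.
\item In Section \ref{cardinals} we find the collapsed cardinals.
\item In Section \ref{powers} we compute the power sets.
\item In Section \ref{conclusion} we deduce the main theorem, and check that its hypothesis can be obtained from supercompact cardinals.
\end{itemize}

\section{extenders and towers}
\label{towers}

\begin{assume}
\label{hyp}
$\eta$ is a limit ordinal, $\langle\kappa_\alpha:\alpha<\eta\rangle$ is increasing with $\eta<\kappa_0$, and $\lambda$ is a cardinal with $\cf(\lambda)\geq\bar\kappa_\eta$.
For $\alpha<\eta$, $E_\alpha$ is a $(\kappa_\alpha,j_\alpha(\lambda))$-extender with ultrapower map $j_\alpha:V\to M_\alpha=\Ult(V,E_\alpha)$, so its measures live on sets of size at most $\lambda$.
Moreover,
\begin{enumerate}
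\item ${}^\lambda M_\alpha\subseteq M_\alpha$.
\item There are $s_\alpha,t^\beta_\alpha:\kappa_\alpha\to\kappa_\alpha$ with $j_\alpha(s_\alpha)(\kappa_\alpha)=\lambda$ and $j_\alpha(t^\beta_\alpha)(\kappa_\alpha)=j_\beta(\lambda)$ for $\beta<\alpha$.
\item $E_\beta\in M_\alpha$ for $\beta<\alpha$.
\end{enumerate}
\end{assume}

By GCH, $\lambda^{<\kappa_\alpha}=\lambda$. By (2), for $\beta<\alpha$ we have
\begin{equation}
\label{interleave}
\lambda<j_\beta(\kappa_\beta)<j_\beta(\lambda)<j_\alpha(\kappa_\alpha).
\end{equation}

\begin{rmk}
The hypothesis in \cite{jir} implies Assumption \ref{hyp}.
It asks in addition that $\eta$ and $|j_\alpha(\lambda)|$ be regular, and it has the coherence equation $j_\alpha(E_\beta)\res j_\beta(\lambda)=E_\beta$ in place of its consequence (3).
The weakening matters, because this equation, read literally, cannot hold.
At the index $\{j_\beta(\kappa_\beta)\}$, the measure of $j_\alpha(E_\beta)$ concentrates on $[\kappa_\beta]^1$, since $j_\beta(\kappa_\beta)<j_\alpha(j_\beta(\kappa_\beta))$, while the measure of $E_\beta$ does not.
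Proposition \ref{exists} shows that Assumption \ref{hyp} can be satisfied.
\end{rmk}

\begin{defn}
\label{defobject}
Let $\kappa$ be inaccessible, let $\lambda=\lambda^{<\kappa}\geq\kappa$ be a cardinal, and let $W$ be a transitive set with $V_\kappa\prec W$ and ${}^\lambda W\subseteq W$.
A set $X\subseteq W$ is {\em closed} if it contains every element which is definable in $(W,\in)$ from parameters in $X$.
A {\em base} is a closed set $d\supseteq V_\kappa$ of size at most $\lambda$.
An {\em object} is a function $\tau:X\to V_\kappa$ such that
\begin{enumerate}
\item $X\subseteq W$ is closed and $|X|<\kappa$.
\item $W\models\varphi(\vec x)$ if and only if $V_\kappa\models\varphi(\tau(\vec x))$, for every formula $\varphi$ and all $\vec x$ from $X$.
\item If $x\in X\cap V_\kappa$, then $x\subseteq X$ and $\tau(x)=x$.
\end{enumerate}
\end{defn}

Objects and bases are elements of $W$, and every subset of $W$ of size at most $\lambda$ is included in a base.
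If $\tau$ is an object and $d$ is a base, then $\tau\res d$ is an object.
At most $\lambda$ objects have their domains included in $d$.
A function $h$ on the objects is {\em based on} $d$ if $h(\tau)=h(\tau\res d)$ for all $\tau$, and a set of objects is based on $d$ if its characteristic function is.
This remains true when $d$ is enlarged, so any $\lambda$ based sets have a common base.

\begin{defn}
\label{deftower}
A {\em tower} is a quadruple $T=\langle\kappa,\lambda,W,U\rangle$, where $\kappa,\lambda,W$ are as above and $U$ is a $\kappa$-complete ultrafilter on the algebra of based sets of objects, with the following properties.
\begin{enumerate}
\item (Fineness) $\{\tau:x\in\dom\tau\}\in U$ for every $x\in W$.
\item (Normality) If $S\subseteq W$, $|S|\leq\lambda$, and $B_x\in U$ for $x\in S$, then
\[\{\tau:\tau\in B_x\text{ for all }x\in S\cap\dom\tau\}\in U.\]
\item (Fullness) For every based function $h$ with values in $V_\kappa$, there is $x\in W$ such that $\{\tau:x\in\dom\tau\text{ and }\tau(x)=h(\tau)\}\in U$.
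\end{enumerate}
\end{defn}

\begin{lemma}
\label{absolute}
Let $N$ be a transitive model of ZFC with ${}^\lambda N\subseteq N$.
For $\kappa\leq\lambda$ and $W,U\in N$, the model $N$ computes the notions in Definitions \ref{defobject} and \ref{deftower} correctly.
\end{lemma}

\begin{proof}
By its closure, $N$ is correct about the requirements on $\kappa,\lambda,W$, and it contains all objects and all bases.
A based set, or a based function into $V_\kappa$, is determined by a base and at most $\lambda$ values.
So it belongs to $N$, and so does every $\lambda$-sequence of such sets.
Hence the quantifiers in the definitions have the same range in $N$ and in $V$.
\end{proof}

\begin{lemma}
\label{gettowers}
Under Assumption \ref{hyp}, there are towers $T_\alpha=\langle\kappa_\alpha,\lambda,W_\alpha,U_\alpha\rangle$ such that $W_\alpha=j_\alpha(V_{\kappa_\alpha})$ and $\langle T_\beta:\beta<\alpha\rangle\in W_\alpha$.
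\end{lemma}

\begin{proof}
Fix $\alpha$ and drop it from the notation.
We have $V_\kappa\prec W$.
Also ${}^\lambda W\subseteq W$, since ${}^\lambda M\subseteq M$ and $j(\kappa)>\lambda$ is regular in $M$.
For a base $d$, let $\mc(d)=(j\res d)^{-1}$.
This is an element of $M$, of size less than $j(\kappa)$ there.
Its domain $j[d]$ is closed in $j(W)$, and it is a partial elementary map from $j(W)$ to $W=j(V_\kappa)$.
Furthermore, $j[d]\cap j(V_\kappa)=V_\kappa$, and $\mc(d)$ is the identity on this set.
So $\mc(d)$ is an object in the sense of $j(\kappa),j(\lambda),j(W)$.
If $B$ is based on $d$, put
\[B\in U\iff\mc(d)\in j(B).\]
This does not depend on $d$, because $\mc(d')\res j(d)=\mc(d)$ for $d\subseteq d'$.
Clearly $U$ is a fine $\kappa$-complete ultrafilter.
For normality, take a common base $d\supseteq S$ of the sets $B_x$, and note that $j(S)\cap\dom\mc(d)=j[S]$.
For fullness, let $h$ be based on $d$ and let $x=j(h)(\mc(d))\in W$.
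For any base $d'\supseteq d\cup\{x\}$ we have $\mc(d')(j(x))=x=j(h)(\mc(d'))$, as required.

Now let $\beta<\alpha$.
The model $M_\alpha$ contains $E_\beta$ and all functions from $\lambda$ into $M_\alpha$.
It therefore computes $j_\beta(y)$ and $j_\beta\res y$ correctly for every $y\in M_\alpha$.
By Lemma \ref{absolute}, it follows that $T_\beta\in M_\alpha$.
The rank of $T_\beta$ is less than $j_\beta(\kappa_\beta)+\omega$, so $T_\beta\in W_\alpha$ by \eqref{interleave}.
Finally, $W_\alpha$ is closed under $\alpha$-sequences.
\end{proof}

We will not need the extenders again until Section \ref{conclusion}.

\section{the forcing}
\label{forcing}

A condition will carry its own towers, so that its reflections are conditions in the same sense.
In this section and the next, $\eta$ is any ordinal.

\begin{defn}
\label{defcond}
A {\em precondition} of length $\eta$ is a sequence $p=\langle\langle T_\xi,f_\xi,A_\xi\rangle:\xi<\eta\rangle$ whose {\em support} $\supp(p)=\{\xi:A_\xi=\emptyset\}$ is finite, and which satisfies the following for all $\xi<\eta$.
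\begin{enumerate}
\item $T_\xi=\langle\kappa_\xi,\lambda_\xi,W_\xi,U_\xi\rangle$ is a tower, $\eta<\kappa_\xi$, and $\kappa_\beta<\kappa_\xi$ for $\beta<\xi$.
\item $f_\xi$ is a {\em Cohen function} for $T_\xi$, that is, a partial function of size at most $\lambda_\xi$ from $\theta_\xi=W_\xi\cap\On$ to $\kappa_\xi$.
\item If $\xi\in\supp(p)$, then $\langle T_\beta:\beta<\xi\rangle\in V_{\kappa_\xi}$.
\item If $\xi\notin\supp(p)$, then $\langle T_\beta:\beta<\xi\rangle\in W_\xi$, $A_\xi\in U_\xi$, and $f_\xi(\gamma)=0$ for all $\gamma<\lambda_\xi$.
\item If $\beta<\xi$ and $(\beta,\xi]\cap\supp(p)=\emptyset$, then $\lambda_\beta=\lambda_\xi$.
\end{enumerate}
A {\em condition} is a precondition such that $p\res\xi\in\dom\tau$ for all $\xi<\eta$ and $\tau\in A_\xi$.

We add a superscript $p$ to the components when necessary.
We say that $q$ is a {\em direct extension} of $p$, and write $q\leq^*p$, if $q$ and $p$ have the same towers and the same support, and $f^q_\xi\supseteq f^p_\xi$ and $A^q_\xi\subseteq A^p_\xi$ for all $\xi$.
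\end{defn}

By (3) and (5), the sequence $\langle\lambda_\xi:\xi<\eta\rangle$ is nondecreasing and has finitely many values.
We write $\lambda(p)$ for the last one.
Since $W_\xi$ is transitive and closed under $\lambda_\xi$-sequences, we always have $p\res\xi\in W_\xi$.
If $\xi\in\supp(p)$, then $p\res\xi\in V_{\kappa_\xi}$.

\begin{lemma}
\label{closure}
Every precondition has a direct extension which is a condition.
Every $\leq^*$-decreasing sequence of fewer than $\kappa_0$ conditions has a $\leq^*$-lower bound.
\end{lemma}

\begin{proof}
Given $p$, keep its Cohen functions and recursively put $A^q_\xi=\{\tau\in A^p_\xi:q\res\xi\in\dom\tau\}$.
Fineness shows that this works.
For the second statement, take unions of the Cohen functions and intersections of the measure-one sets, and apply the first statement.
\end{proof}

Let $p$ be a condition and $\tau\in A_\xi$.
The set $V_{\bar\kappa_\xi+\omega}$ belongs to $V_{\kappa_\xi}$ and is definable in $W_\xi$ from $p\res\xi$.
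Hence
\begin{equation}
\label{fix}
V_{\bar\kappa_\xi+\omega}\subseteq\dom\tau,\text{ and }\tau\text{ is the identity on this set.}
\end{equation}
In particular $\xi$ is determined by $|\tau|$.
By Lemma \ref{absolute}, Definition \ref{defcond} is absolute between $V$ and $V_{\kappa_\xi}$.
It is also absolute between $V$ and $W_\xi$ for sequences in which every $\lambda_\beta$ is at most $\lambda_\xi$.
The same will be true of Definition \ref{defstep}.
So $\tau$ transfers these notions in both directions, and we refer to this simply as {\em elementarity}.
For example, $\tau(p\res\xi)$ is a condition of length $\xi$ which lies in $V_{\kappa_\xi}$.
By \eqref{fix}, it has the same support and the same cardinals $\kappa_\beta$ as $p\res\xi$.

Let $f\oplus\tau$ be the function which agrees with $\tau$ on $\dom\tau\cap\On$ and with $f$ on the rest of $\dom f$.

\begin{defn}
\label{defstep}
Let $p$ be a condition and $\tau\in A_\xi$.
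The {\em one-step extension} $q=p+\tau$ is given by
\begin{align*}
q\res\xi&=\tau(p\res\xi),\\
q_\xi&=\langle T_\xi,f_\xi\oplus\tau,\emptyset\rangle,\\
q_\zeta&=\langle T_\zeta,f_\zeta,\{\sigma\in A_\zeta:\tau\in\dom\sigma\}\rangle\quad\text{for }\zeta>\xi.
\end{align*}
We write $q\leq p$ if $q$ is obtained from $p$ by finitely many direct and one-step extensions of conditions.
The forcing $\PP/p$ consists of all conditions $q\leq p$.
\end{defn}

Since $\tau\in W_\xi\subseteq W_\zeta$ for $\zeta>\xi$, fineness shows that $q=p+\tau$ is a precondition with support $\supp(p)\cup\{\xi\}$.
If $\sigma\in A^q_\zeta$ and $\zeta>\xi$, then $q\res\zeta=(p\res\zeta)+\tau$ is definable in $W_\zeta$ from elements of $\dom\sigma$, so it belongs to $\dom\sigma$.
Thus $q$ is a condition.

Suppose that $q\leq p$.
If $\supp(q)=\supp(p)$, then $q\leq^*p$.
In general, each tower of $q$ is a tower of $p$ or lies in some $V_{\kappa_\xi}$, so $\rank(q)<\rank(p)+\omega$.
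Hence $\PP/p$ is a set, and if $p\in V_\kappa$ for an inaccessible $\kappa$, then $\PP/p\in V_\kappa$.

\begin{lemma}
\label{topfirst}
If $r\leq p$ and $\xi=\max(\supp(r)\setminus\supp(p))$, then $r\leq p+\tau$ for some $\tau\in A^p_\xi$.
\end{lemma}

\begin{proof}
One of the steps from $p$ to $r$ uses an object $\tau$ at $\xi$.
Each earlier step, say from $q$ to $q'$, is a direct extension or a one-step extension below $\xi$.
We have $\tau\in A^{q'}_\xi\subseteq A^q_\xi$, and it is enough to show that $q'+\tau\leq q+\tau$.

If $q'\leq^*q$, then $\tau(q'\res\xi)\leq^*\tau(q\res\xi)$ by elementarity, so $q'+\tau\leq^*q+\tau$.
If $q'=q+\nu$, then $\nu\in\dom\tau$, and elementarity gives $\tau((q\res\xi)+\nu)=\tau(q\res\xi)+\tau(\nu)$.
By \eqref{fix}, $\tau(\nu)$ is in the domain of every object at a coordinate above $\xi$.
Hence $q'+\tau\leq^*(q+\tau)+\tau(\nu)$.
\end{proof}

\begin{lemma}
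\label{factor}
If $\xi\in\supp(p)$, then $q\mapsto\langle q\res\xi,q\setminus\xi\rangle$ is an isomorphism from $\PP/p$ onto $\PP/(p\res\xi)\times\PP/(p\setminus\xi)$.
The first factor has size less than $\kappa_\xi$.
\end{lemma}

\begin{proof}
The first factor belongs to $V_{\kappa_\xi}$.
By \eqref{fix}, every object at a coordinate above $\xi$ is the identity on $V_{\kappa_\xi}$.
As its domain is closed, both parts of a condition below $p$ are conditions, and any two conditions from the two factors concatenate to a condition.
For the same reason, a one-step extension below $\xi$ does not change the upper part, and one above $\xi$ does not change the lower part.
\end{proof}

If $G$ is generic, $q\in G$ and $\xi\in\supp(q)$, we write $G\res\xi$ and $G\setminus\xi$ for the induced generic filters on $\PP/(q\res\xi)$ and $\PP/(q\setminus\xi)$.
By density, there is such a $q$ for every $\xi<\eta$.

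\section{the Prikry property}
\label{prikry}

\begin{lemma}
\label{integrate}
Let $p$ be a condition and $\xi\notin\supp(p)$.
Let $\mathcal D$ be a set of conditions such that, for all $\tau\in A^p_\xi$, every direct extension of $p+\tau$ has a direct extension in $\mathcal D$.
Then there are a condition $q\leq^*p$, a base $d$ for $T_\xi$, and a map $\mu\mapsto r_\mu\in\mathcal D$ such that
\[q+\tau\leq^*r_{\tau\res d}\quad\text{for all }\tau\in A^q_\xi.\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_\xi$ and $\lambda=\lambda_\xi$.

{\em The Cohen parts.}
Let $\mathbb C$ consist of the sequences $g=\langle g_\zeta:\xi\leq\zeta<\eta\rangle$ in which $g_\zeta\supseteq f^p_\zeta$ is a Cohen function for $T_\zeta$, ordered by coordinatewise extension.
This poset is $\lambda^+$-closed.
For $\mu\in A^p_\xi$, let $C_\mu$ be the set of $g\in\mathbb C$ for which there is $r\in\mathcal D$ with
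\begin{equation}
\label{witness}
r\leq^*p+\mu,\qquad f^r_\xi\subseteq g_\xi\oplus\mu,\qquad f^r_\zeta\subseteq g_\zeta\ \text{ for }\zeta>\xi.
\end{equation}
The set $C_\mu$ is open.
To see that it is dense, take $g\in\mathbb C$.
In $p+\mu$, replace the Cohen function at $\xi$ by $g_\xi\oplus\mu$, and the one at each $\zeta>\xi$ by $g_\zeta$.
The resulting precondition has a direct extension $r\in\mathcal D$.
Let $g'_\xi=g_\xi\cup(f^r_\xi\res(\theta_\xi\setminus\dom\mu))$, and let $g'_\zeta=f^r_\zeta$ for $\zeta>\xi$.
Then $g'$ extends $g$ and belongs to $C_\mu$.

Choose increasing bases $d_i$ and decreasing $g^i\in\mathbb C$, for $i<\kappa$, such that $A^p_\xi$ is based on $d_0$, $\dom g^i_\xi\subseteq d_{i+1}$, and $g^i\in C_\mu$ whenever $\mu\in A^p_\xi$ and $\dom\mu\subseteq d_i$.
This is possible because each $d_i$ accounts for at most $\lambda$ objects.
Let $d$ and $g$ be the unions, and let $S=\{\mu\in A^p_\xi:\dom\mu\subseteq d\}$.
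Then $d$ is a base, $\dom g_\xi\subseteq d$, and $\tau\res d\in S$ for every $\tau\in A^p_\xi$.
Objects have size less than $\kappa$, so $g\in C_\mu$ for every $\mu\in S$.
Fix a witness $r_\mu$ as in \eqref{witness}.

{\em The lower part.}
The map $\tau\mapsto r_{\tau\res d}\res\xi$ on $A^p_\xi$, extended by $\emptyset$ elsewhere, is based on $d$ and has values in $V_\kappa$.
By fullness, there are $x\in W_\xi$ and $B_\xi\subseteq A^p_\xi$ in $U_\xi$ such that $\tau(x)=r_{\tau\res d}\res\xi$ for all $\tau\in B_\xi$.
For any such $\tau$, $\tau(x)$ is a condition and $\tau(x)\leq^*\tau(p\res\xi)$.
By elementarity, $x$ is a condition and $x\leq^*p\res\xi$.

{\em The upper measure-one sets.}
For $\zeta>\xi$, let
\[B_\zeta=\{\sigma\in A^p_\zeta:d\in\dom\sigma,\text{ and }\sigma\in A^{r_\mu}_\zeta\text{ for all }\mu\in S\cap\dom\sigma\}.\]
If $\zeta\notin\supp(p)$, then $B_\zeta\in U_\zeta$ by fineness and normality, since $S\cup\{d\}\subseteq W_\zeta$ and $|S|\leq\lambda_\zeta$.

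Let $q$ be a condition which directly extends the precondition
\[x^\frown\langle\langle T_\zeta,g_\zeta,B_\zeta\rangle:\xi\leq\zeta<\eta\rangle.\]
Fix $\tau\in A^q_\xi$ and let $\mu=\tau\res d$.
We compare $q+\tau$ with $r_\mu$.
Below $\xi$, we have $\tau(q\res\xi)\leq^*\tau(x)=r_\mu\res\xi$.
At $\xi$, we have $f^q_\xi\oplus\tau\supseteq g_\xi\oplus\tau\supseteq g_\xi\oplus\mu\supseteq f^{r_\mu}_\xi$, because $\dom g_\xi\subseteq d$.
For $\zeta>\xi$, we have $f^q_\zeta\supseteq f^{r_\mu}_\zeta$.
Finally, if $\sigma\in A^{q+\tau}_\zeta$, then $\tau,d\in\dom\sigma$, so $\mu\in\dom\sigma$ and $\sigma\in A^{r_\mu}_\zeta$.
Hence $q+\tau\leq^*r_\mu$.
\end{proof}

For the rest of the section, fix a forcing $\PP=\PP/p^0$ of nonzero length $\eta$, and let $\lambda=\lambda(p^0)$.
For $q\in\PP$ and a finite set $a$ with $\supp(q)\subseteq a\subseteq\eta$, let
\[\Ext_a(q)=\{r\leq q:\supp(r)=a\}.\]
This set is nonempty.

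\begin{lemma}
\label{dichotomy}
Let $D\subseteq\PP$ be open, let $p\in\PP$, and let $a\supseteq\supp(p)$ be a finite subset of $\eta$.
Then some $q\leq^*p$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\Ext_a(q)\cap D=\emptyset$.
\item[(ii)] There is $D'\subseteq D$ with $|D'|\leq\lambda$ such that every member of $\Ext_a(q)$ extends a member of $D'$. In particular, $\Ext_a(q)\subseteq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|a\setminus\supp(p)|$.
Suppose that $a=\supp(p)$.
If some $q\leq^*p$ is in $D$, then $q$ satisfies (ii) with $D'=\{q\}$.
If not, then $p$ satisfies (i).

Otherwise, let $\xi=\max(a\setminus\supp(p))$.
Let $\mathcal D$ be the set of conditions in $\PP$ with support $\supp(p)\cup\{\xi\}$ which satisfy (i) or (ii).
By the induction hypothesis, Lemma \ref{integrate} applies and gives $q$, $d$ and the conditions $r_\mu$.
The set of $\tau\in A^q_\xi$ for which $r_{\tau\res d}$ satisfies (i) is based.
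Passing to a direct extension of $q$, we may therefore assume that all $r_{\tau\res d}$, for $\tau\in A^q_\xi$, satisfy the same alternative.
By Lemma \ref{topfirst},
\[\Ext_a(q)\subseteq\bigcup\{\Ext_a(r_{\tau\res d}):\tau\in A^q_\xi\}.\]
There are at most $\lambda$ objects of the form $\tau\res d$, so $q$ satisfies that alternative too.
\end{proof}

\begin{thm}
\label{prikrythm}
Let $p\in\PP$.
\begin{enumerate}
\item {\em (Prikry property)} Every sentence of the forcing language is decided by some $q\leq^*p$.
\item {\em (Strong Prikry property)} For every dense open $D$, there are $q\leq^*p$ and a finite $a\supseteq\supp(p)$ such that $\Ext_a(q)\subseteq D$.
\item {\em (Covering)} Given fewer than $\kappa_0$ dense open sets, there is $q\leq^*p$ such that each of them has a subset of size at most $\lambda$ which is predense below $q$.
\end{enumerate}
\end{thm}

\begin{proof}
Both alternatives of Lemma \ref{dichotomy} pass to direct extensions, and $\eta$ has fewer than $\kappa_0$ finite subsets.
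So, given fewer than $\kappa_0$ open sets, Lemma \ref{closure} yields one $q\leq^*p$ which satisfies (i) or (ii) for each of these sets and each $a$.

If $D$ is one of the sets and $r\leq q$ is in $D$, then (ii) holds for $a=\supp(r)$.
This proves (2).
It also proves (3): take the union of the sets $D'$ over all $a$ for which (ii) holds.

For (1), use the open sets $D_0=\{r:r\Vdash\varphi\}$ and $D_1=\{r:r\Vdash\neg\varphi\}$.
If $q$ does not decide $\varphi$, then it has extensions in both sets, and we can extend them to have the same support $a$.
Then $\Ext_a(q)\subseteq D_0\cap D_1=\emptyset$, a contradiction.
\end{proof}

\begin{coll}
\label{bounded}
Let $G$ be $\PP$-generic and $\xi<\eta$.
Then $V[G]$ and $V[G\res\xi]$ have the same bounded subsets of $\kappa_\xi$, and hence the same cardinals up to and including $\kappa_\xi$.
In $V[G]$, $\kappa_\xi$ is a strong limit cardinal.
\end{coll}

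\begin{proof}
Factor the forcing as in Lemma \ref{factor}.
The upper factor has the Prikry property, and its direct order is $\kappa_\xi$-closed, so it adds no bounded subsets of $\kappa_\xi$.
The lower factor has size less than $\kappa_\xi$.
A bounded subset of $\kappa_\xi$ in $V[G]$ has a name in $V[G\setminus\xi]$, for the lower factor, which is coded by a bounded subset of $\kappa_\xi$.
This name is in $V$.
The last statement follows since the lower factor is small.
\end{proof}

\section{preserved and collapsed cardinals}
\label{cardinals}

In this section and the next, $p$ is any condition of limit length $\eta$, and $G$ is generic for $\PP=\PP/p$.
Let $\lambda=\lambda(p)$, $\bar\kappa=\bar\kappa_\eta$, and $\theta=\sup_{\xi<\eta}\theta^p_\xi$, so that $\bar\kappa\leq\lambda<\theta$.
By Corollary \ref{bounded}, $\bar\kappa$ is a singular strong limit cardinal in $V[G]$, and its cofinality is unchanged.

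\begin{lemma}
\label{cc}
$\PP$ is $\lambda^{++}$-c.c.
\end{lemma}

\begin{proof}
Consider $\lambda^{++}$ conditions.
By extending them and thinning out, we may assume that they have the same nonempty support, with maximum $\xi$, and the same restriction to $\xi$, since this restriction lies in $V_{\kappa_\xi}$.
From $\xi$ on, they all have the towers of $p$.
By GCH and the $\Delta$-system lemma, two of them have compatible Cohen functions at every coordinate.
Take the unions of these functions and the intersections of the measure-one sets, and apply Lemma \ref{closure}.
\end{proof}

We now follow an ordinal down through the Cohen functions.
If $r$ is a condition, $\xi\in\supp(r)$, and $\xi=\xi_0<\dots<\xi_n$ are the elements of $\supp(r)\setminus\xi$, let
\[\pi^r_\xi=f^r_{\xi_0}\circ\dots\circ f^r_{\xi_n}.\]
Say that a function is {\em almost injective on} an ordinal $\delta>0$ if it is defined on all of $\delta$, sends $0$ to $0$, and takes no nonzero value twice on $\delta$.

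\begin{lemma}
\label{trace}
Let $r\leq q$ be conditions of any length, and let $\xi\in\supp(r)$.
\begin{enumerate}
\item Suppose that $\xi=\max(\supp(q))$, $\gamma\in\dom f^q_\xi$, and $\gamma\in\dom\sigma$ whenever $\zeta>\xi$ and $\sigma\in A^q_\zeta$. Then $\pi^r_\xi(\gamma)=f^q_\xi(\gamma)$.
\item Suppose that $\supp(q)\subseteq\xi$. Then $\pi^r_\xi$ is almost injective on $\lambda(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\supp(r)\setminus\xi|$.
Let $\zeta=\max(\supp(r))$.
If $\zeta=\xi$ in (1), then $f^r_\xi\supseteq f^q_\xi$ and we are done.
In all other cases, Lemmas \ref{topfirst} and \ref{factor} give $\tau\in A^q_\zeta$ with
\[f^r_\zeta\supseteq f^q_\zeta\oplus\tau\quad\text{and}\quad r\res\zeta\leq\tau(q\res\zeta).\]
Note that $\pi^r_\xi=\pi^{r\res\zeta}_\xi\circ f^r_\zeta$ when $\zeta>\xi$.

(1) We have $f^r_\zeta(\gamma)=\tau(\gamma)$.
By elementarity, $\tau(q\res\zeta)$ and $\tau(\gamma)$ satisfy the hypothesis of (1).
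So the induction hypothesis gives $\pi^r_\xi(\gamma)=\tau(f^q_\xi(\gamma))$, which is $f^q_\xi(\gamma)$ by \eqref{fix}.

(2) The function $f^q_\zeta$ is zero on $\lambda^q_\zeta=\lambda(q)$, while $\tau$ is injective and fixes $0$.
So $f^r_\zeta$ is almost injective on $\lambda(q)$, which settles the case $\zeta=\xi$.
If $\zeta>\xi$, then $\lambda(q)=\lambda(q\res\zeta)\in\dom\tau$, and $f^r_\zeta$ maps $\lambda(q)$ into $\tau(\lambda(q))=\lambda(\tau(q\res\zeta))$.
By the induction hypothesis, $\pi^{r\res\zeta}_\xi$ is almost injective on this ordinal.
Hence the composition is almost injective on $\lambda(q)$.
\end{proof}

In $V[G]$, define for each $\gamma<\theta$ a partial function $F_\gamma$ from $\eta$ to $\bar\kappa$ as follows.
Put $F_\gamma(\xi)=\rho$ if there is $q\in G$ with $\xi\in\supp(q)$ such that $\pi^r_\xi(\gamma)=\rho$ for all $r\leq q$.
This is well defined, since $G$ is a filter.

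\begin{lemma}
\label{distinct}
The functions $F_\gamma$, for $\gamma<\theta$, are pairwise distinct.
In $V[G]$, $|\lambda|=\bar\kappa$.
\end{lemma}

\begin{proof}
Let $\gamma<\gamma'<\theta$ and $q\in\PP$.
Take $\xi$ above $\supp(q)$ with $\gamma'<\theta^p_\xi$.
By fineness, there is $q'\leq^*q$ all of whose objects at coordinates $\zeta\geq\xi$ have $\gamma$ and $\gamma'$ in their domains.
Take $\tau\in A^{q'}_\xi$.
By Lemma \ref{trace}(1), $q'+\tau$ forces that $F_\gamma(\xi)=\tau(\gamma)<\tau(\gamma')=F_{\gamma'}(\xi)$.
So by density, $F_\gamma(\xi)<F_{\gamma'}(\xi)$ for some $\xi$ above $\supp(p)$.

In particular, for every $\gamma$ with $0<\gamma<\lambda$ we can choose $\xi_\gamma$ above $\supp(p)$ with $F_\gamma(\xi_\gamma)>0$.
Suppose that $\xi_\gamma=\xi_{\gamma'}=\xi$ and $F_\gamma(\xi)=F_{\gamma'}(\xi)$.
Then $\pi^r_\xi(\gamma)=\pi^r_\xi(\gamma')>0$ for some $r\in G$, so $\gamma=\gamma'$ by Lemma \ref{trace}(2), applied to $r\leq p$.
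Thus $\gamma\mapsto\langle\xi_\gamma,F_\gamma(\xi_\gamma)\rangle$ is an injection from $\lambda\setminus\{0\}$ into $\eta\times\bar\kappa$.
\end{proof}

\begin{lemma}
\label{successor}
$\lambda^+$ is preserved.
\end{lemma}

\begin{proof}
Otherwise $\lambda^+$ has size $\bar\kappa$ in $V[G]$.
As $\bar\kappa$ is singular, $\lambda^+$ then has cofinality less than $\kappa_\xi$ for some $\xi<\eta$.
Factor the forcing at $\xi$.
By Theorem \ref{prikrythm}(3) for the upper factor, the cofinality of $\lambda^+$ in $V[G\setminus\xi]$ is at least $\kappa_\xi$.
The lower factor has size less than $\kappa_\xi$, so it cannot change this cofinality.
This is a contradiction.
\end{proof}

\begin{thm}
\label{cardthm}
The cardinals collapsed in $V[G]$ are exactly those in $(\bar\kappa,\lambda]$ and those in the intervals $(\bar\kappa_\alpha,\lambda(q\res\alpha)]$, where $\alpha<\eta$ is a limit ordinal, $q\in G$, and $\alpha\in\supp(q)$.
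\end{thm}

\begin{proof}
The value $\lambda(q\res\alpha)<\kappa_\alpha$ does not depend on $q$, since an extension of $q$ changes the towers below $\alpha$ only on a bounded set of coordinates.
Lemmas \ref{cc}, \ref{distinct} and \ref{successor} prove the theorem for the cardinals from $\bar\kappa$ on.

Let $\delta<\bar\kappa$ be a cardinal, and let $\alpha$ be least with $\delta\leq\kappa_\alpha$.
Take $q\in G$ whose support contains $\alpha$, and also the predecessor of $\alpha$ if there is one.
By Corollary \ref{bounded}, it is enough to determine whether $\PP/(q\res\alpha)$ collapses $\delta$.
If $\alpha=0$, this forcing is trivial.
If $\alpha$ is a limit, then $\delta\geq\bar\kappa_\alpha$, and the previous paragraph applies to $q\res\alpha$ in place of $p$.
If $\alpha=\beta+1$, then $\delta>\kappa_\beta$, and the forcing is the product of a forcing of size less than $\kappa_\beta$ and the forcing which extends the Cohen function $f^q_\beta$.
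The latter is $(\lambda^q_\beta)^+$-closed and $(\lambda^q_\beta)^{++}$-c.c., so $\delta$ is preserved.
\end{proof}

\section{computing power sets}
\label{powers}

For an increasing sequence of ordinals $\langle\delta_\xi:\xi<\alpha\rangle$ of limit length, let
\[\Theta(\delta_\xi:\xi<\alpha)=
\begin{cases}
\sup_{\xi<\alpha}|\delta_\xi| & \text{if }\langle|\delta_\xi|:\xi<\alpha\rangle\text{ is eventually constant},\\
(\sup_{\xi<\alpha}|\delta_\xi|)^+ & \text{otherwise}.
\end{cases}\]
Two increasing sequences which interleave on a final segment have the same value.

\begin{thm}
\label{powerthm}
In $V[G]$, $2^{\bar\kappa}=\Theta(\theta^p_\xi:\xi<\eta)$.
If $\alpha<\eta$ is a limit ordinal, $q\in G$ and $\alpha\in\supp(q)$, then in $V[G]$, $2^{\bar\kappa_\alpha}=\Theta(\theta^q_\xi:\xi<\alpha)$.
\end{thm}

\begin{proof}
Since $W^p_\xi$ is a transitive model of ZFC, $|W^p_\xi|=|\theta^p_\xi|$.
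For all large $\xi$ it is closed under $\lambda$-sequences, so $|\theta^p_\xi|^\lambda=|\theta^p_\xi|$.
Let $\chi=\sup_{\xi<\eta}|\theta^p_\xi|$, and let $\Theta=\Theta(\theta^p_\xi:\xi<\eta)$.
Then $\chi>\lambda$, so $\chi$ and $\chi^+$ are preserved.
Also $\chi^\lambda\leq\Theta$ in $V$, by the last equation in the eventually constant case and by GCH in the other.

By Lemma \ref{distinct}, $2^{\bar\kappa}\geq\chi$ in $V[G]$.
If the sequence of cardinalities is not eventually constant, then $\cf(\chi)\leq\eta$, and K\"onig's theorem gives $2^{\bar\kappa}>\chi$.
In both cases $2^{\bar\kappa}\geq\Theta$.

For the upper bound, a condition $q\in\PP$ is determined by the initial segments $q\res\zeta\in W^p_\zeta$ for $\zeta$ above $\supp(q)$.
So $|\PP|\leq\chi^{|\eta|}\leq\chi^\lambda$.
Let $h:\eta\to\bar\kappa$ be in $V[G]$.
Since $\eta<\kappa_0$, Theorem \ref{prikrythm}(3) applies to the sets of conditions which decide the values of $h$.
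By density, there is $S\subseteq\eta\times\bar\kappa\times\PP$ in $V$, of size at most $\lambda$, such that
\[h=\{\langle\xi,\rho\rangle:\langle\xi,\rho,r\rangle\in S\text{ for some }r\in G\}.\]
In $V$ there are at most $\chi^\lambda\leq\Theta$ such sets $S$.
As $\bar\kappa$ is a strong limit in $V[G]$, we have $2^{\bar\kappa}\leq\bar\kappa^{|\eta|}\leq\Theta$ there.

For the second statement, apply the first to $q\res\alpha$ and use Corollary \ref{bounded}.
\end{proof}

\section{conclusion}
\label{conclusion}

It remains to choose the initial condition so that the reflected parameters are given by the functions $s_\alpha$ and $t^\xi_\alpha$.

\begin{thm}
\label{main}
Assume GCH and Assumption \ref{hyp}.
There is a $\lambda^{++}$-c.c.\ forcing $\PP$ with the Prikry property and the strong Prikry property for which the following hold.
Let $G$ be $\PP$-generic.
For limit $\alpha<\eta$, let $\rho_\alpha=f^q_\alpha(\kappa_\alpha)$, where $q\in G$ and $\alpha\in\supp(q)$.
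\begin{enumerate}
\item The cardinals in $(\bar\kappa_\eta,\lambda^+)$, and in $(\bar\kappa_\alpha,s_\alpha(\rho_\alpha)^+)$ for limit $\alpha<\eta$, are collapsed. No other cardinal is collapsed.
\item In $V[G]$, $\bar\kappa_\eta$ is a strong limit cardinal of cofinality $\cf(\eta)$. Its power is $\sup_{\alpha<\eta}|j_\alpha(\lambda)|$ if $\langle|j_\alpha(\lambda)|:\alpha<\eta\rangle$ is eventually constant, and is the successor of this supremum otherwise.
\item For limit $\alpha<\eta$, the power of $\bar\kappa_\alpha$ in $V[G]$ is $\sup_{\xi<\alpha}|t^\xi_\alpha(\rho_\alpha)|$ if $\langle|t^\xi_\alpha(\rho_\alpha)|:\xi<\alpha\rangle$ is eventually constant, and is the successor of this supremum otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
For limit $\alpha<\eta$, let $R_\alpha$ be the set of pairs $\langle\rho,\vec T'\rangle\in V_{\kappa_\alpha}$ such that $\rho$ is an ordinal, $\langle t^\xi_\alpha(\rho):\xi<\alpha\rangle$ is increasing, and $\vec T'$ is an $\alpha$-sequence of towers whose parameters satisfy
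\[\lambda'_\xi=s_\alpha(\rho)\quad\text{and}\quad\theta'_\xi\leq t^\xi_\alpha(\rho)\leq\theta'_{\xi+1}\qquad\text{for all large }\xi<\alpha.\]
Call a condition $q$, with sequence of towers $\vec T^q$, {\em faithful} if the following hold for every limit $\alpha$ below its length.
\begin{itemize}
\item If $\alpha\in\supp(q)$, then $\langle f^q_\alpha(\kappa_\alpha),\vec T^q\res\alpha\rangle\in R_\alpha$.
\item If $\tau\in A^q_\alpha$, then $\kappa_\alpha\in\dom\tau$ and $\langle\tau(\kappa_\alpha),\tau(\vec T^q\res\alpha)\rangle\in R_\alpha$.
\end{itemize}

Direct extensions of a faithful condition $q$ are faithful.
So is $q+\tau$ for $\tau\in A^q_\xi$.
For $\alpha<\xi$ this holds by elementarity, since $\tau$ fixes $\langle R_\beta:\beta<\xi\rangle$ by \eqref{fix}.
For $\alpha=\xi$ it holds by the second clause for $q$.
For $\alpha>\xi$, the sequences $\vec T^q\res\alpha$ and $\vec T^{q+\tau}\res\alpha$ agree from $\xi$ on, and so do their images under any object of $q+\tau$ at $\alpha$.
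Membership in $R_\alpha$ depends only on a final segment of the sequence, so both clauses persist.

Let $\vec T$ be the sequence of towers from Lemma \ref{gettowers}, so that $\theta_\xi=j_\xi(\kappa_\xi)$.
For limit $\alpha$, Assumption \ref{hyp}(2) and \eqref{interleave} give $\langle\kappa_\alpha,\vec T\res\alpha\rangle\in j_\alpha(R_\alpha)$.
By the definition of $U_\alpha$, the set $A_\alpha$ of objects $\tau$ with $\kappa_\alpha,\vec T\res\alpha\in\dom\tau$ and $\langle\tau(\kappa_\alpha),\tau(\vec T\res\alpha)\rangle\in R_\alpha$ belongs to $U_\alpha$.
For the other $\alpha<\eta$, let $A_\alpha$ be the set of all objects of $T_\alpha$.
Let $p$ be a condition which directly extends the precondition $\langle\langle T_\alpha,\lambda\times\{0\},A_\alpha\rangle:\alpha<\eta\rangle$, and let $\PP=\PP/p$.
Every condition in $\PP$ is faithful.

The chain condition and the two Prikry properties are Lemma \ref{cc} and Theorem \ref{prikrythm}.
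Let $\alpha<\eta$ be a limit and let $q\in G$ have $\alpha$ in its support.
Objects above $\alpha$ fix both $\kappa_\alpha$ and $f^q_\alpha(\kappa_\alpha)$, so $\rho_\alpha$ does not depend on $q$.
Faithfulness gives
\[\lambda(q\res\alpha)=s_\alpha(\rho_\alpha)\quad\text{and}\quad\Theta(\theta^q_\xi:\xi<\alpha)=\Theta(t^\xi_\alpha(\rho_\alpha):\xi<\alpha).\]
By \eqref{interleave}, also $\Theta(\theta^p_\xi:\xi<\eta)=\Theta(j_\xi(\lambda):\xi<\eta)$.
Now (1)--(3) follow from Corollary \ref{bounded} and Theorems \ref{cardthm} and \ref{powerthm}.
\end{proof}

In \cite{jir} the extenders are drawn from a Woodinized supercompact cardinal.
For Assumption \ref{hyp}, it is enough that the cardinals $\kappa_\alpha$ be supercompact.
The closure argument below is the one in \cite[Section 2]{jir}.

\begin{prop}
\label{exists}
Assume GCH.
Let $\eta$ be a limit ordinal, let $\langle\kappa_\alpha:\alpha<\eta\rangle$ be an increasing sequence of supercompact cardinals above $\eta$, and let $\lambda$ be a cardinal with $\cf(\lambda)\geq\bar\kappa_\eta$.
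For any ordinals $\gamma_\alpha$, there are extenders satisfying Assumption \ref{hyp} with $j_\alpha(\kappa_\alpha)>\gamma_\alpha$.
\end{prop}

\begin{proof}
Suppose that $E_\beta$ is defined for $\beta<\alpha$.
Let $\kappa=\kappa_\alpha$ and $x=\langle\lambda,\langle\langle E_\beta,j_\beta(\lambda)\rangle:\beta<\alpha\rangle\rangle$, and take a cardinal $\chi\geq\gamma_\alpha$ with $x\in H_{\chi^+}$.
By Laver's theorem \cite{laver}, there are $\ell:\kappa\to V_\kappa$ and $i:V\to N$ with critical point $\kappa$ such that $i(\kappa)>\chi$, ${}^\chi N\subseteq N$, and $i(\ell)(\kappa)=x$.
Let $E_\alpha$ be the $(\kappa,i(\lambda))$-extender derived from $i$.
Then $M_\alpha$ is the transitive collapse of
\[H=\{i(f)(\gamma):f:\lambda\to V,\ \gamma<i(\lambda)\}\prec N.\]
As $|V_\kappa|\leq\lambda=\lambda^{<\kappa}$, the class $H$ includes $i(\lambda)+1$, $i(V_\kappa)$ and $i({}^{<\kappa}\lambda)$.
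The collapse is the identity on the first two sets.
So $j_\alpha(\kappa)=i(\kappa)$, $j_\alpha(\lambda)=i(\lambda)$, and $j_\alpha(\ell)(\kappa)=x\in M_\alpha$, which gives (2) and (3).
The third set contains every $\lambda$-sequence of ordinals below $i(\lambda)$, including $i\res\lambda$.
A sequence $\langle i(f_\xi)(\delta_\xi):\xi<\lambda\rangle$ of elements of $H$ is definable in $N$ from $i(\langle f_\xi:\xi<\lambda\rangle)$, $i\res\lambda$ and $\langle\delta_\xi:\xi<\lambda\rangle$.
Hence it belongs to $H$, which gives (1).
\end{proof}

\begin{rmk}
Taking $\lambda=\bar\kappa_\eta^+$ recovers the phenomenon noted at the end of \cite{jir}, and credited there to a discussion with Gitik: the singular cardinal $\bar\kappa_\eta$ is preserved, and its successor is the only larger cardinal which is collapsed.
By Proposition \ref{exists}, under GCH this can be done at every singular limit of supercompact cardinals, while making its power exceed any given bound.
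\end{rmk}

\end{document}
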